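\documentclass[10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{convention}[thm]{Convention}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ss}{\mathbb S}
\newcommand{\mc}{\mathcal}
\newcommand{\PV}{\mathcal{PV}^{(d)}}
\newcommand{\bB}{\mathbf B}
\newcommand{\bD}{\mathbf D}
\newcommand{\Mb}{\overline M}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fg}{\mathfrak g}
\newcommand{\Cob}{\mathbf{Cob}}
\newcommand{\HB}{H^{BM}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Har}{Har}
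\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{The exact failure of Koszulness of the $\mathcal{PV}^{(d)}$ properad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Poirier and Tradler proved that the dioperad of associative algebras with a co-inner product is Koszul. We extend their theorem to every loop order $L$ of the enveloping properad $\PV$. For $n$ inputs and $m$ outputs, the homology of the cobar dual is concentrated in degree $0$ if $L\le2$, and begins exactly in degree $3-2L-\min(m+n,L+1)$ if $L\ge3$. For even $d$ we also find all bidegrees in which the minimal model of $\PV$ has generators.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The subject of this paper is the properad $\PV$. Its algebras are associative algebras $A$ with a \emph{co-inner product}, that is, a tensor $c=\sum c'\otimes c''$ of degree $d$ with
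\[
c=(-1)^d\sum(-1)^{|c'||c''|}\,c''\otimes c',\qquad
\sum ac'\otimes c''=(-1)^{d|a|}\sum c'\otimes c''a\quad(a\in A).
\]
The cohomology of a closed oriented $d$-manifold, with the class of the diagonal, is an example. Homotopy versions of this structure occur in string topology \cite{TZ} and as pre-Calabi--Yau algebras \cite{KTV,LV}.

The cobar dual $\bD\PV$ is a sum of complexes $\bD\PV(m,n)_L$ in degrees $\le0$, indexed by the number $m\ge1$ of outputs, the number $n\ge0$ of inputs and the loop order $L\ge 0$. Koszulness means that all homology lies in degree $0$. The main theorem of Poirier and Tradler \cite[Theorem 3.5]{PT} states this for $L=0$, where one recovers their dioperad $\mc V^{(d)}$. Khoroshkin \cite{Kh} gave a second proof. Poirier and Tradler asked whether it holds for all $L$ \cite[Question 4.2]{PT}, and Merkulov \cite{Me} recently answered in the negative. Our main result gives the optimal statement that replaces Koszulness, in every arity and loop order.

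\begin{thm}\label{THM:main}
Let $d\in\mathbb Z$, $m\ge1$ and $n\ge0$.
\begin{enumerate}
\item If $L\le2$, the homology of $\bD\PV(m,n)_L$ is concentrated in degree $0$.
\item If $L\ge3$, the largest $i$ with $H^{-i}(\bD\PV(m,n)_L)\ne0$ is
\[
i=2L-3+\min(m+n,\,L+1).
\]
\item For all $L$, we have $H^{-1}(\bD\PV(m,n)_L)=0$.
\end{enumerate}
\end{thm}

Let $\Tor_v(\PV)_w$ be the homology of the bar construction with $v$ vertices and weight $w$. These spaces generate the minimal model \cite{MV}, and for a Koszul properad they vanish unless $w=v$. For even $d$ we determine the whole shape of this table.

\begin{thm}\label{THM:table}
Let $d$ be even and $v\ge1$. Then $\Tor_v(\PV)_w\neq0$ if and only if one of the following holds:
\[
w=v;\qquad w=v+2,\ v\ge6;\qquad w=v+3,\ v\ge8;\qquad v+4\le w\le4v-5,\ v\ge4.
\]
\end{thm}

In particular, each $\Tor_v(\PV)$ is finite dimensional. In large arity we can say more.

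\begin{prop}\label{PROP:large}
Let $L\ge3$ and $m+n\ge L+1$. The lowest homology group $H^{2-3L}(\bD\PV(m,n)_L)$ has dimension
\[
{m+n\brack L+1}\,(L-1)!\,\Big(\frac12+\frac13+\dots+\frac1{L-1}\Big),
\]
where ${a\brack b}$ is the number of permutations of $a$ letters with $b$ cycles. If $d$ is even and $L\ge4$, the homology is non-zero in every degree from $2-3L$ to $0$ other than $-1$.
\end{prop}

In Section \ref{SEC:surfaces} we replace $\bD\PV$ by spaces of arc systems on surfaces. The method is the spanning tree argument for oriented graph complexes of \v Zivkovi\'c \cite{Z} and Andersson--Willwacher--\v Zivkovi\'c \cite{AWZ}. When every boundary circle carries an input or output, these spaces are cones on the arc complexes of Penner \cite{Pe}, who showed that such a complex is a sphere exactly when $L\le2$. Section \ref{SEC:curves} relates them to stable curves, following Kontsevich \cite{Ko} and Looijenga \cite{Lo}.

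Theorem \ref{THM:main} is proved in Section \ref{SEC:homology}. The vanishing comes from an induction that combines Harer's theorem \cite{H} with the absence of cohomology of weight zero. The extremal classes have weight two, and we build them from an invariant $4$-form and an $r$-matrix on $\mathfrak{gl}_4$. This construction is motivated by the duality between Frobenius algebras and involutive Lie bialgebras \cite{CMW}; for weight two computations on $M_{g,N}$ itself, see \cite{PW}. Section \ref{SEC:minimal} contains the proofs of Theorem \ref{THM:table} and Proposition \ref{PROP:large}.

\section{Properads and surfaces}\label{SEC:surfaces}

\subsection{The cobar dual}

\begin{convention}
The ground field has characteristic $0$. All complexes are defined over $\Q$, so we may change the field freely. The \emph{loop order} of a graph is its first Betti number; it is called the genus in \cite{PT}. We write $\HB_\bullet$ for Borel--Moore homology, which is dual to compactly supported cohomology $H^\bullet_c$.
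\end{convention}

\begin{defn}
The properad $\PV$ is generated by $\mu$ in arity $(m,n)=(1,2)$, of degree $0$ and with no symmetry, and by $\nu$ in arity $(2,0)$, of degree $d$ and with $(12).\nu=(-1)^d\nu$. The relations are
\[
\mu\,{}_1\!\circ_1\mu=\mu\,{}_2\!\circ_1\mu,\qquad \mu\,{}_1\!\circ_2\nu=\mu\,{}_2\!\circ_1\nu .
\]
The \emph{weight} of a composite is its number of generators, namely $w=n+2m-3+3L$.
\end{defn}

For even $d$ this is the properad of \cite[Section 4.1]{PT}. For odd $d$ we have chosen the sign that occurs for manifolds, so that $\PV$ is the envelope of the dioperad called $\mc W^{(d)}$ in \cite[Section 4.2]{PT}. Under the Koszul sign rule, this is the sign for which the operations of loop order $0$ are indexed by cyclic orders. We make no claim about the opposite sign.

\begin{defn}
Let $\mc Q$ be a connected weight graded properad. The bar construction $\bB\mc Q$ is spanned by connected directed graphs without directed cycles, whose vertices are odd and are decorated by elements of positive weight. The differential merges two adjacent vertices whenever this creates no directed cycle. Its homology is $\Tor_v(\mc Q)_w$. The complex $\bD\mc Q$ is the dual of $\bB\mc Q$, with graphs of weight $w$ on $v$ vertices placed in degree $v-w$.
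\end{defn}

This degree is the vertex degree of \cite{PT}. We omit their twist by a sign representation, which does not affect the statements above.

\subsection{The properad of surfaces}

\begin{defn}
An \emph{$(m,n)$-surface} is a compact connected oriented surface $S$ with $m\ge1$ labeled outputs and $n\geq 0$ labeled inputs. These are disjoint intervals in $\partial S$, called \emph{legs}. The disc with one leg is excluded. We write $g$ for the genus, $b\ge1$ for the number of boundary circles with legs, and $p$ for the number of remaining, \emph{free}, circles. We put
\[
N=b+p,\qquad L=2g+N-1,\qquad \Delta=3L-3+b .
\]
Homeomorphisms preserve the orientation and each leg.
\end{defn}

As in \cite{Co}, consider the graded line $\lambda(S)=(\det H_1(S,\text{outputs}))^{\otimes d}$. A homeomorphism acts on it by $\sgn^d$, where $\sgn$ is the sign of the induced permutation of the free circles. Set
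\[
\mc P(m,n)=\bigoplus_{[S]}\lambda(S)_{\mathrm{Homeo}(S)} .
\]
If $S$ is obtained by gluing outputs of $S_1$ to inputs of $S_2$, there is an exact sequence
\[
0\to H_1(S_2,\text{outputs})\to H_1(S,\text{outputs})\to H_1(S_1,\text{outputs})\to0 .
\]
Taking determinants makes $\mc P$ a properad, graded by the weight $n+2m-3+3L$. The discs of arities $(1,2)$ and $(2,0)$ satisfy the relations of $\mu$ and $\nu$. For the second relation, both sides are the same disc, and $\lambda$ is trivialized on both sides by the path from output $1$ to output $2$.

\begin{prop}\label{PROP:presentation}
The resulting map $\PV\to\mc P$ is an isomorphism.
\end{prop}

We deduce this in Section \ref{SEC:claims} from our results on $\mc P$, whose proofs do not use it. Gluing the decorations of a graph splits $\bB\mc P$ into summands $\bB\mc P(S)$, one for each homeomorphism class.

\subsection{Arc systems}

Let $S$ not be a disc with two legs. An \emph{arc system} is a possibly empty set of disjoint arcs with endpoints on $\partial S$ away from the legs, such that no complementary piece is a disc with fewer than three legs. Here the arcs count as legs of the pieces. Let $X(S)$ be the space of arc systems with a positive length on each arc, modulo homeomorphisms preserving each free circle. An arc is erased when its length tends to $0$. We view a point of $X(S)$ as its dual metric graph, with legs of infinite length. The group $\Ss_p$ acts on $X(S)$.

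\begin{prop}\label{PROP:arcs}
$H_v(\bB\mc P(S))\cong\big(\HB_{v-m}(X(S))\otimes\lambda(S)\big)_{\Ss_p}$.
\end{prop}

\begin{proof}
A generator of $\bB\mc P(S)$ is a homeomorphism class of decompositions of $S$ along co-oriented arcs, with an element of $\lambda(S)\otimes\det(\text{pieces})$. Shrinking each piece $\nu$ to a single arc or leg leaves an arc system $\alpha$. Let $\Gamma$ be the dual graph of $\alpha$, with the inputs omitted and all outputs joined to one extra vertex $*$. The decompositions over $\alpha$ are the \emph{states} of $\Gamma$. In a state, each edge is either directed or carries a $\nu$; there is no directed cycle; no directed edge leaves $*$; and at least one leaves every other vertex. The part of the differential that preserves $\alpha$ replaces one $\nu$ by a direction. Call this complex $\St(\Gamma)$. A spanning tree $T$ gives a state $[T]$: direct $T$ towards $*$ and put $\nu$ on all other edges.

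Choose an edge $e$ from a vertex $x\ne*$ to $*$. The states in which an edge other than $e$ leaves $x$ form a subcomplex. It is acyclic, since the two states of $e$ cancel. The quotient is $\St(\Gamma/e)$. By induction, $\St(\Gamma)$ has one-dimensional homology, detected by the coefficient of some $[T]$.

The pieces of $[T]$ correspond to the edges of $\Gamma$: a vertex corresponds to its outgoing edge, and a $\nu$ to the edge that carries it. Hence $\det(\text{pieces})=\det(\alpha\sqcup\text{outputs})$, and $\Phi(\alpha)=\sum_T[T]$ defines a map from the $\Ss_p$-coinvariants of the cellular Borel--Moore chains of $X(S)$, shifted by $m$ and twisted by $\lambda(S)$.

The differential of $\Phi(\alpha)$ has three kinds of terms. In each, we contract the orientation with the label of the upstream piece. Contracting a tree edge $e\in\alpha$, or merging the $\nu$ on a loop $e$ with its vertex, gives the term $\pm\Phi(\alpha-e)$ of the cellular boundary. Merging the $\nu$ on any other edge $e$ gives a state in which one vertex has two outgoing edges $e$ and $f$. This state arises exactly twice, from $T$ and from $T-f+e$. The two labelings differ by exchanging $e$ and $f$, so the two terms cancel.

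Thus $\Phi$ is a chain map. Filter by the number of arcs in $\alpha$. By the second paragraph, and since coinvariants of finite groups are exact, $\Phi$ is a quasi-isomorphism on the associated graded.
\end{proof}

Suppose that $S'$ is obtained from $S$ by forgetting a leg on a circle with at least two legs, and is not a disc with two legs. The forgotten leg may be attached at any point of the boundary path of the metric graph between its two neighboring legs. This path, including the sides of those legs, is a line. Hence $X(S)\cong X(S')\times\R$.

For a disc we obtain $X(S)\cong\R^{m+n-3}$, so all homology lies in degree $0$ of $\bD\mc P$. This is the case treated in \cite{PT}. For $L\ge1$, let $X_{g,b,p}$ denote $X(S)$ for the surface with exactly $b$ legs. It has dimension $\Delta$, and
\begin{equation}\label{EQN:reduction}
H^{-i}(\bD\mc P(S))^*\cong\big(\HB_j(X_{g,b,p})\otimes\sgn^d\big)_{\Ss_p},\qquad j=\Delta-i,\quad v=2m+n-b+j .
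\end{equation}
For $L=1$ we have $X_{0,2,0}\cong\R^2$ and $X_{0,1,1}\cong\R_{\ge0}$, so only $j=\Delta=2$ occurs.

\section{Arc systems and stable curves}\label{SEC:curves}

From now on $L\ge2$, so that $2g-2+N>0$. We abbreviate $X=X_{g,N,0}$. All moduli spaces are coarse.

\subsection{Glued curves}

Let $C_0\in\Mb_{g,N}$ and $(l_i)\in\R_{\ge0}^N$. Call the $i$th marking \emph{null} if $l_i=0$, and a component null if all its markings are null. Other markings and components are \emph{positive}. To \emph{collapse} $C_0$, contract each maximal connected null subcurve to a point, remembering its arithmetic genus and its markings. Define $X_{g,0,N}$ as before, for a surface without legs.

\begin{thm}[{\cite{Ko,Lo}; see \cite[Sections 1, 2 and 4]{Mo}}]\label{THM:Strebel}
Jenkins--Strebel differentials define a proper continuous surjection $\Mb_{g,N}\times\R_{\ge0}^N\to X_{g,0,N}$, under which $l_i$ is the perimeter of the $i$th boundary cycle. Two points have the same image if and only if they have equal perimeters and isomorphic collapsed curves. Over $\{l_i>0\}$, vertical trajectories identify the bundle of $i$th boundary cycles with the circle bundle of tangent directions at the $i$th marking.
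\end{thm}

Let $Y\to\Mb_{g,N}$ be the total space of the sum of the tangent lines at the markings. We measure a tangent vector $t_i$ by the cusp norm \cite{W2}: take the hyperbolic metric on the complement of the nodes and markings, fill in the cusp bounded by the $i$th horocycle of length $1$, and use the Poincar\'e metric of this disc. The norm depends only on the component through the marking, with its special points. It is continuous, because the hyperbolic metric varies continuously away from the nodes \cite{W1}. Setting $l_i=|t_i|$ and attaching the $i$th leg in the direction of $t_i$, we obtain a proper surjection
\[
\pi:Y\to X .
\]
The torus $T^N=(S^1)^N$ acts on both spaces by rotating the $t_i$. Forgetting the legs in a set $P$ of $p$ markings gives
\begin{equation}\label{EQN:torus}
X_{g,b,p}=X/T^P .
\end{equation}

\begin{defn}
A \emph{gluing datum} on a space $U$, with a finite set $I$ of labels, consists of finitely many disjoint non-empty finite \emph{blocks} $\beta\subset U$, integers $g_\beta\ge0$ and a decomposition $I=\bigsqcup I_\beta$, such that $|\beta|+|I_\beta|+2g_\beta\ge2$. Its \emph{rank} is $h=\sum(|\beta|-1+g_\beta)$. It involves at most $2h+|I|$ points.

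Regard a point of $U^{2h}\times U^I$ as a graph with $h$ edges and some labeled vertices. The vertex sets and first Betti numbers of its components form a gluing datum of rank $h$. We give the set $F(U;h,I)$ of all such data the quotient topology.
\end{defn}

Call a sphere with one marking and a non-zero tangent vector there a \emph{plane}. Normalize a collapsed curve, and attach a plane by one point in place of each null marking. By Theorem \ref{THM:Strebel}, a point of $X$ is then the same as an isomorphism class of the following data:
\begin{itemize}
\item a smooth compact curve $C$ with $N$ markings, at least one on each component, and a non-zero tangent vector at each marking;
\item a gluing datum without labels on $U=C-\{\text{markings}\}$, such that the glued curve is connected of genus $g$.
\end{itemize}
If $g_1,g_2,\dots$ are the genera of the components of $C$, the genus condition reads
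\begin{equation}\label{EQN:rank}
h=g-1+\sum_s(1-g_s).
\end{equation}
These data have no automorphisms. The fiber of $\pi$ is $\prod_\beta\Mb_{g_\beta,\beta}$, where $\Mb_{0,2}$ is a point. Fixing the combinatorial type defines the \emph{strata} of $X$. Each stratum is a variety over $\Q$.

For a proper subset $I$ of the markings, let $Y_I\subset Y$ and $X_I\subset X$ be the closed subsets where the markings in $I$ are null. In $X_I$ we omit their planes and use $I$ as a set of labels instead. Then $C$ has $k=N-|I|\ge1$ markings, and \eqref{EQN:rank} still holds.

\subsection{Weights}

We now use coefficients $\Q_\ell$. We do not need $X$ to be a variety. The relation $Y\times_XY\subset Y\times Y$ is closed, constructible and stable under $\mathrm{Aut}(\C)$, so it is a subvariety defined over $\Q$. The iterated fiber products therefore form a simplicial variety $Y_\bullet$ with proper face maps. By cohomological descent \cite[5.3]{D1}, $H_c^\bullet(X;\mc F)=H_c^\bullet(Y_\bullet;\mc F)$ for every sheaf $\mc F$.

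Let $f:V\to X$ be the composite of a proper morphism of $\Q$-varieties $V\to Y$ with $\pi$. By proper base change, $R^qf_*\Q_\ell$ pulls back to a direct image along the algebraic map $V\times_XY_\bullet\to Y_\bullet$. Comparison with \'etale cohomology thus gives a Galois action on $H_c^\bullet(Z;R^qf_*\Q_\ell)$, for each locally closed union $Z$ of strata. It is compatible with long exact sequences, Leray spectral sequences and morphisms of $\Q$-varieties over $X$. On a single stratum it is the usual action.

Fix a Frobenius element at a large prime, and let $W_a$ be the sum of its generalized eigenspaces of weight exactly $a$. This is an exact functor. By \cite{D2}, the compactly supported cohomology of a variety has weights $\ge0$, and $H^q(\Mb_{g,N})$ has weight $q$.

\begin{lem}\label{LEM:weights}
Suppose that, over a finite covering of each stratum and up to a finite bijective morphism, $f$ is a product whose fiber is a disjoint union of products of spaces $\Mb_{\gamma,k}$. Then $H_c^\bullet(X;R^qf_*\Q_\ell)$ has weights $\ge q$, and $W_0H_c^\bullet(X;f_*\Q_\ell)=W_0H_c^\bullet(V)$. In particular,
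\[
W_0H_c^\bullet(X_I)=0 .
\]
\end{lem}

\begin{proof}
The first assertion holds on each stratum by the K\"unneth formula, hence on $X$. The second follows from the Leray spectral sequence. For the last, take $V=Y_I$. The fibers over $X_I$ are connected, and $H_c^\bullet(Y_I)$ has weights $\ge2k>0$ by the Thom isomorphism.
\end{proof}

\section{The homology of the cobar dual}\label{SEC:homology}

\subsection{Three claims}\label{SEC:claims}

By \eqref{EQN:reduction}, we must understand $X_{g,b,p}$ in its lowest and highest degrees. The following claims do this; recall that $L\ge2$ and $b\geq 1$.

\begin{claim}\label{CLM:vanishing}
We have $H_c^j(X_{g,b,p})=0$ for $j<L$, and $H_c^L(X_{g,b,p})\cong H_c^L(X)$ as $\Ss_p$-modules.
\end{claim}

\begin{claim}\label{CLM:classes}
Let $L\ge3$. If $N\ge3$ or $(g,N)=(1,2)$, then $H_c^L(X)\ne0$. If $g\ge1$ and $N\in\{3,4\}$, then $H_c^L(X)$ contains the regular representation of $\Ss_{N-1}$.
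\end{claim}

\begin{claim}\label{CLM:top}
Put $K_i=\HB_{\Delta-i}(X_{g,b,p})$.
\begin{enumerate}
\item $K_1=0$. If $L=2$, then $K_i=0$ for all $i>0$. If $L=3$, then $K_3=0$.
\item If $L\ge3$ and $p\ge1$, then $K_{2b+p-1}$ has a non-zero $\Ss_p$-invariant.
\item If $L\ge4$, $b=2$ and $p\ge1$, then $K_{p+1}$ has a non-zero $\Ss_p$-invariant.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Proposition \ref{PROP:presentation} using Claim \ref{CLM:vanishing}]
In weight $1$ the map is an isomorphism. In weight $2$ it is onto, and both sides have dimensions $6$, $2$, $1$ in the arities $(1,3)$, $(2,1)$, $(1,0)$. Let $w\ge3$ and assume the result in lower weights. Then the quotients of the two bar constructions by their one-vertex parts agree in weight $w$. Let $Z$ be the homology of this quotient at $v=2$. For both properads $\mc Q$ there is an exact sequence
\[
0\to\Tor_2(\mc Q)_w\to Z\to\mc Q_w\to\Tor_1(\mc Q)_w\to0 .
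\]
In $\Tor_v(\mc P)_w$, discs contribute only to $v=w$. By \eqref{EQN:reduction} and Claim \ref{CLM:vanishing}, other surfaces contribute only to $v\ge3$. So $Z\to\mc P_w$ is bijective. It factors through $Z\to\PV_w$, which is onto because $\PV$ is generated in weight $1$. Hence $\PV_w\cong\mc P_w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:main} using Claims \ref{CLM:vanishing}--\ref{CLM:top}]
The cases $L\le1$ were settled in Section \ref{SEC:surfaces}. Parts (1) and (3) now follow from Claim \ref{CLM:top}(1). Let $L\ge3$. By Claim \ref{CLM:vanishing}, a surface contributes only to $i\le\Delta-L=2L-3+b$, and $b\le\min(m+n,L+1)$. It remains to show:
\begin{equation}\label{EQN:everyb}
\text{for each $1\le b\le L+1$ there are $g,p$ with $2g+p=L+1-b$ and }\big(\HB_L(X_{g,b,p})\otimes\sgn^d\big)_{\Ss_p}\ne0 .
\end{equation}
If $b\ge3$, take $p\in\{0,1\}$. If $b\le2$ and $L=3$, take $(g,N)=(1,2)$, so that again $p\le1$. If $b\le2$ and $L\ge4$, take $N\in\{3,4\}$ with $N\equiv L+1 \pmod 2$; then $g\ge1$ and $p\le N-1$. In each case Claims \ref{CLM:vanishing} and \ref{CLM:classes} give \eqref{EQN:everyb}.
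\end{proof}

\subsection{Vanishing}

Let $\Ch(k;h,I)$ be the cellular Borel--Moore complex of the gluing data of rank $h$ on $k$ labeled real lines that meet every line. The degree is the number of points, and the differential merges two neighboring points. Algebraically, let $\overline T$ be the space of non-empty words in $j$ odd letters, and let $D_j$ be spanned by the gluing data of rank $h$ with labels $I$ whose set of points is $\{1,\dots,j\}$. Then
\[
\Ch_j(k;h,I)=D_j\otimes_{\Ss_j}(\text{multilinear part of }\overline T^{\otimes k}).
\]
Since merging is commutative, the differential is a derivation of the shuffle product. Replacing $\overline T$ by its shuffle indecomposables $Q$ therefore defines a complex $\Har(k;h,I)$, as in Harrison homology. Let $\Har^c$ be the summand where the blocks connect all $k$ lines. Consider the statement
\begin{equation}\tag{$*_h$}
\text{for all $k\ge1$ and $I$, the homology of $\Har(k;h,I)$ is concentrated in the top degree $2h+|I|$.}
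\end{equation}
We will prove it together with Claim \ref{CLM:vanishing}. In characteristic $0$ the shuffle algebra is free graded commutative. Filter $\Ch(k;h,I)$ by the number of shuffle factors. The graded pieces are sums of direct summands of the $\Har(r;h,I)$ with $r\ge k$. So $(*_h)$ implies the same concentration for $\Ch(k;h,I)$.

Let $\Pi\subset X_I$ be the locus where all components of $C$ are planes. There the rank is $h=g-1+k$, and elsewhere it is smaller. Note that $2h+|I|=L-1+k$ for this value of $h$.

\begin{lem}\label{LEM:nonplanar}
The set $\Pi$ is closed. If $(*_h)$ holds for all $h<g-1+k$, then $H_c^j(X_I-\Pi)=0$ for $j<L$.
\end{lem}

\begin{proof}
Let the type $\tau$ record the genera $g_s$ of the components of $C$ and the sets of $k_s$ markings on them. Let $X_\tau\subset X_I$ be the corresponding locus, $h$ its rank, and $e$ the number of planes.

Under specialization in $Y_I$, a component of $C$ of genus $g_s$ is replaced by one or more components of total genus at most $g_s$. By \eqref{EQN:rank}, the rank can only increase. It stays constant only if each component is replaced by one with the same genus and markings. In that case the curves $C$ converge with their tangent vectors. The points of the blocks may collide, but, after translating the planes, they stay away from the markings. (The tangent vector of a plane tends to $0$ in $Y$ when all its points collide.) Conversely, take a sequence that converges in this way. Its lifts to $Y_I$ have bounded tangent vectors, and their limit points are obtained by letting rational tails bubble off at the collisions. So it converges to the same limit in $X_I$.

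Thus the sets $\{\text{rank}\ge h\}$ are closed, and $X_\tau$ is open and closed in $\{\text{rank}=h\}$. Moreover, $X_\tau$ is a fiber bundle over $\prod M_s$. Here $M_s$ is the moduli space of smooth curves of genus $g_s$ with $k_s$ markings and non-zero tangent vectors, and the planes are omitted from the product. The fiber is $F/\C^e$, where $F\subset F(U;h,I)$ is the open and closed set of connected data and $\C^e$ translates the planes freely.

\emph{The base.} The space $M_s$ is an aspherical oriented manifold of dimension $6g_s-6+4k_s$. Its fundamental group is the mapping class group of a surface of genus $g_s$ with $k_s$ boundary circles. By \cite{H}, this group has cohomological dimension $4g_s-4+2k_s$ if $g_s\ge1$, and $2k_s-3$ if $g_s=0$. By Poincar\'e duality, $H_c^\bullet(M_s)$ with any local coefficients vanishes below degree $2g_s-2+2k_s-\epsilon_s$, where $\epsilon_s=1$ if $g_s=0$ and $\epsilon_s=0$ otherwise.

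\emph{The fiber.} Give each component of $C$ a cell structure with the markings as vertices and with one $2$-cell. View the $2$-cell as an upper half plane whose point at infinity is attached to a marking. Its horizontal lines are then closed in $U$, and the height function extends continuously by $0$ to the $1$-cells. Filter $F$ by the number $r$ of horizontal lines that meet a block. This is a closed filtration, and $r\ge e$. The locus with exactly $r$ lines is a disjoint union of products of $\R^r$ with open and closed sets of gluing data on these lines and on the $1$-cells. By $(*_h)$, $H_c^\bullet(F)$ vanishes below degree $2h+|I|+e$. So $H_c^\bullet(F/\C^e)$ vanishes below degree $2h+|I|-e$.

For a plane we have $2g_s-2+2k_s-\epsilon_s=-1$. By the Leray spectral sequence and \eqref{EQN:rank}, $H_c^\bullet(X_\tau)$ therefore vanishes below degree
\begin{equation}\label{EQN:bound}
2h+|I|+\sum_{\text{all }s}(2g_s-2+2k_s-\epsilon_s)=L-1+\Big(k-\sum_s\epsilon_s\Big).
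\end{equation}
The last bracket is positive unless all components are planes.
\end{proof}

\begin{lem}\label{LEM:planar}
Only even weights $2q\ge0$ occur in $H_c^\bullet(\Pi)$. The space $W_{2q}H_c^a(\Pi)$ is dual to the homology in degree $a+k-q$ of a sum of direct summands of $\Har(k+q;h,I)$, where $h=g-1+k$. For $q=0$ this complex is $\Har^c(k;h,I)$.
\end{lem}

\begin{proof}
Decompose $\Pi$ into Fox--Neuwirth cells \cite{FN}, by grouping the points of each plane into horizontal lines. A cell with $j$ points on $r$ lines has dimension $j+r-2k$. The boundary merges two neighboring points or shuffles two neighboring lines. So the chain complex arises from the connected part of $\Ch(k;h,I)$ by replacing each $\overline T$ with the reduced bar construction of the shuffle algebra, and shifting by $2k$.

The map $[x_1|\cdots|x_s]\mapsto\bar x_1\cdots\bar x_s$, from this bar construction to the reduced symmetric algebra on the suspension of $Q$, commutes with both parts of the differential. The shuffle algebra is free commutative, so this map is a quasi-isomorphism on the associated graded of the filtration by $j$. Its target is the direct sum over $q=r-k$ of complexes as in the statement. These complexes are therefore the rows of the first page of the spectral sequence of the filtration by $j$.

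The locus with $j$ points is a union of finite quotients of complements of hyperplane arrangements of complex dimension $j-k$. Its $H_c^a$ is pure of weight $2(a-j+k)$, which equals $2q$ in the row $q$. Since distinct rows have distinct weights, there are no further differentials.
\end{proof}

\begin{proof}[Proof of Claim \ref{CLM:vanishing}]
We first prove $(*_h)$ by induction on $h$. The complex $\Har$ is a sum of tensor products of complexes $\Har^c$, so it suffices to treat $\Har^c(k;h,I)$. This is zero unless $g=h+1-k\ge0$. Put $N=k+|I|$. If $g=0$ and $N\le2$, the complex is zero or has a single generator, in top degree. Otherwise, use the exact sequence
\[
H_c^j(X_I-\Pi)\to H_c^j(X_I)\to H_c^j(\Pi)\to H_c^{j+1}(X_I-\Pi).
\]
Lemmas \ref{LEM:weights} and \ref{LEM:nonplanar} give $W_0H_c^j(\Pi)=0$ for $j<L-1$. By Lemma \ref{LEM:planar}, $\Har^c(k;h,I)$ has no homology below degree $L-1+k=2h+|I|$. This proves $(*_h)$.

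Lemma \ref{LEM:planar} now shows that
\begin{equation}\label{EQN:planar}
H_c^j(\Pi)=0\text{ for }j<L-1,\qquad H_c^{L-1+q}(\Pi)\text{ is pure of weight }2q .
\end{equation}
For $j<L$, the group $H_c^j(X_I)$ injects into $H_c^j(\Pi)$, so it has weight $0$. By Lemma \ref{LEM:weights}, it vanishes.

It remains to pass to the quotient \eqref{EQN:torus}. For disjoint $I,J\subset P$, let $X_I^J\subset X_I$ be the open set where the markings in $J$ are positive. We have $X_I^{J\cup\{i\}}=X_I^J-X_{I\cup\{i\}}^J$, so induction on $|J|$ gives $H_c^j(X_I^J)=0$ for $j<L$. The torus $T^J$ acts on $X_I^J$ with finite stabilizers. Hence the direct images along the quotient map are the constant sheaves $H^q(T^J)$. The lowest non-zero group $H_c^j(X_I^J/T^J)$ survives in the Leray spectral sequence, so it has $j\ge L$.

The spaces $X_I^J/T^J$ with $I\sqcup J=P$ stratify $X/T^P$. So every direct image along $X\to X/T^P$ has vanishing $H_c^j$ for $j<L$. This gives the first assertion of the claim, and the Leray spectral sequence gives the second.
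\end{proof}

\subsection{Extremal classes}

Let $\Cob$ be the category whose objects are the pairs $u=(\gamma,k)$ with $k\ge1$ and positive \emph{size} $2\gamma-2+k$. We view $u$ as a connected surface of genus $\gamma$ with $k$ labeled boundary circles. A morphism $u\to u'$ is a homeomorphism class of cobordisms whose attachment turns $u$ into $u'$, such that each component has both incoming and outgoing circles. Non-invertible morphisms increase the size.

Attach a fixed stable curve over $\Q$ for each component that is not a cylinder. This makes $H(u)=H_2(\Mb_u)$ a functor on $\Cob$. Let $\fB_\bullet\to H$ be its normalized bar resolution relative to the isomorphisms. Thus $\fB_a(u)$ is spanned by the symbols
\[
\xi\otimes(u_0\to\dots\to u_a\to u),\qquad\xi\in H(u_0),
\]
whose first $a$ arrows are non-invertible, modulo automorphisms of $u_0,\dots,u_a$. The symbols whose last arrow is non-invertible span a subcomplex. Let $\overline\fB_\bullet(u)$ be the quotient.

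\begin{lem}\label{LEM:weighttwo}
For $N\ge2$, there is an $\Ss_N$-equivariant isomorphism $W_2H_c^{a+3}(X)\cong H_a(\overline\fB_\bullet(g,N))^*$.
\end{lem}

\begin{proof}
Consider the Leray spectral sequence of $\pi$ in weight $2$. We have $R^1\pi_*\Q_\ell=0$, because $H^1(\Mb_u)=0$. The rows $q>2$ vanish by Lemma \ref{LEM:weights}. The abutment vanishes, since $H_c^\bullet(Y)$ has weights $\ge2N$. Hence
\[
W_2H_c^{a+3}(X)\cong W_2H_c^a(X;R^2\pi_*\Q_\ell).
\]
The stalk of $R^2\pi_*\Q_\ell$ is $\bigoplus_\beta H(u_\beta)^*$, where $u_\beta=(g_\beta,\beta)$ and blocks of type $(0,2)$ are omitted.

For $\omega:u\to(g,N)$, take the product of the spaces $\Mb$ of the non-cylindrical components of $\omega$. Let $Y_\omega$ be the total space of the sum of the tangent lines at their outgoing markings. Attaching a null curve of type $u$ gives a map $\Mb_u\times Y_\omega\to Y$. Its composite with $\pi$ factors through a proper map $\pi_\omega:Y_\omega\to X$.

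At a point of $Y_\omega$, the attached curve is collapsed into a block $\beta$. The rest of the null subcurve over $\beta$ defines a morphism $\varphi:u\to u_\beta$, and $\omega$ is the composite of $\varphi$ with the complement of that subcurve. The fiber of $\pi_\omega$ has one component for each such pair $(\beta,\varphi)$, namely the product of the spaces $\Mb$ of the components of $\varphi$ and of the other blocks. So the sheaf $\mc F_u=\bigoplus_\omega\pi_{\omega*}\Q_\ell$ has stalk $\bigoplus_\beta\Q_\ell^{\Hom(u,u_\beta)}$.

A morphism $\eta:u'\to u$ gives maps $Y_\omega\to Y_{\omega\eta}$ over $X$, hence a map $\mc F_{u'}\to\mc F_u$. On stalks it is dual to composition with $\eta$. The attaching maps give $R^2\pi_*\Q_\ell\to H(u)^*\otimes\mc F_u$, whose stalks are the maps $\varphi^*$. We thus obtain a finite complex of sheaves with stalks $\bigoplus_\beta\fB_\bullet(u_\beta)^*$, by using $\mc F_{u_a}$ for the last arrow of a symbol. It resolves $R^2\pi_*\Q_\ell$, as we see on stalks.

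By Lemma \ref{LEM:weights}, $W_0H_c^\bullet(X;\pi_{\omega*}\Q_\ell)=W_0H_c^\bullet(Y_\omega)$. If $\omega$ is invertible, then $Y_\omega$ is a point. Otherwise this group vanishes by the Thom isomorphism. Since $H(u_0)^*$ has weight $2$, applying $W_2H_c^\bullet$ to the resolution leaves exactly $\overline\fB_\bullet(g,N)^*$.
\end{proof}

Let $\fg=\mathfrak{gl}_4$, with matrix units $E_{ij}$. Let $\phi$ be the wedge product of the invariant forms $\tr(x)$ and $\tr(x[y,z])$. Put
\[
A_1=\mathrm{diag}(3,-1,-1,-1),\quad A_2=\mathrm{diag}(1,1,0,0),\quad r=A_1\wedge A_2,\quad\delta(x)=\mathrm{ad}_x(r).
\]
Then $\delta$ vanishes on diagonal matrices, and
\begin{equation}\label{EQN:delta}
\delta E_{12}=-4E_{12}\wedge A_2,\qquad\delta E_{23}=E_{23}\wedge A_1,\qquad\delta E_{34}=0 .
\end{equation}
A \emph{pants chain} is a chain $\kappa=((0,4)=u_0\to\dots\to u_{L-3}=(g,N))$ in which each arrow attaches one pair of pants. Read it backwards, using the bracket for pants attached along one circle and $\delta$ for pants attached along two. This gives a map $\fg^{\otimes N}\to\fg^{\otimes4}$. Its composite with $\phi$ is a multilinear form $f_\kappa$, defined up to sign.

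\begin{lem}\label{LEM:cycle}
Let $L\ge3$. There is a linear map $z:\fg^{\otimes N}\to H_{L-3}(\overline\fB_\bullet(g,N))$, equivariant for $\Ss_N$ up to the sign character, through which every $f_\kappa$ factors.
\end{lem}

\begin{proof}
Enlarge $\Cob$ to $\Cob'$ by allowing $k=0$, and by allowing components without outgoing circles, other than discs and closed surfaces. The functor $H$ extends to $\Cob'$; a cylinder with two incoming circles glues two markings to a node. For a functor $M$ on either category, put
\[
\mc C(M)=\bigoplus_{\gamma,k}\big(M(\gamma,k)\otimes(\fg^*)^{\otimes k}\big)_{\Ss_k},
\]
with $\fg^*$ odd. Let $\theta$ be the sum over all circles of attaching a pair of pants along the circle and applying the dual of the bracket. By the Jacobi identity, $\theta^2=0$. On $\Cob'$, let $R$ be the sum over all pairs of circles of joining them by a cylinder and contracting with $r$.

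The commutator $[R,\theta]$ consists of the terms in which $R$ uses a new circle. The term that uses both new circles vanishes, as $[A_1,A_2]=0$. The others attach a pair of pants along two circles and apply the dual of $\delta$, up to a non-zero constant. Similarly $[R,[R,\theta]]=0$, because $\delta A_1=\delta A_2=0$. Therefore
\[
\Theta:=\theta+[R,\theta]=e^R\theta e^{-R},\qquad\Theta^2=0 .
\]
The operator $\Theta$ only involves morphisms of $\Cob$. Representable functors on $\Cob$ embed in those on $\Cob'$, so $\Theta^2=0$ on $\mc C(M)$ for every functor $M$ on $\Cob$.

Let $y_0=[\Mb_{0,4}]\otimes\phi\in\mc C(H)$. We check that $\theta y_0=0$. The classes $\psi_1,\dots,\psi_5$ form a basis of $H^2(\Mb_{0,5})$. On the boundary curve where $i$ and $j$ collide, $\psi_5$ has degree $1$ if $5\notin\{i,j\}$ and degree $0$ otherwise. So the pairing of $\theta y_0$ with $\psi_5$ is a multiple of the Chevalley--Eilenberg differential of the $3$-form $\phi(-,-,-,x_5)$. This vanishes by Cartan's formula, since $\phi$ is invariant and closed. By symmetry the same holds for each $\psi_i$. Hence $\Theta e^Ry_0=0$. The term $R^2y_0$ has no circles and is killed by $\Theta$. So $y=y_0+Ry_0$ satisfies $\Theta y=0$ on $\Cob$.

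Let $\partial$ be the differential of the augmented complex $\fB_\bullet\to H$. It is natural, so it commutes with $\Theta$. Let $s$ be the standard contraction, which appends an identity arrow, with signs chosen so that $\partial s+s\partial=1$. Define
\[
z_a=(s\Theta)^a s\,y\in\mc C(\fB_a).
\]
Then $\partial z_0=y$. Inductively, $\partial\Theta z_{a-1}=\Theta\partial z_{a-1}=0$, and so $\partial z_a=\Theta z_{a-1}$. All symbols in the image of $\Theta$ have a non-invertible last arrow. Thus $z_a$ is a cycle in the quotient by these symbols. Take the $(g,N)$-component of $z_{L-3}$ and identify coinvariants with invariants. This defines $z$.

Now consider the coefficient of $[\Mb_{0,4}]\otimes\kappa$. It vanishes on boundaries. Indeed, a symbol of $\overline\fB_{L-2}(g,N)$ starts at an object of size $1$. This must be $(1,1)$, since $H(0,3)=0$, and there is no morphism $(1,1)\to(0,4)$. In $z_{L-3}$, the coefficient is a sum over the successive choices of circles in $y_0$ that produce a chain isomorphic to $\kappa$. All these choices contribute equally. This is because $\phi$, the bracket and $\delta$ are graded symmetric in the odd variables, and the order of the operations is fixed by $\kappa$. So the coefficient is a non-zero multiple of $f_\kappa$.
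\end{proof}

\begin{proof}[Proof of Claim \ref{CLM:classes}]
We apply Lemma \ref{LEM:weighttwo} with $a=L-3$. For $(g,N)=(1,2)$, the group $H_0(\overline\fB_\bullet)$ is the cokernel of $H_2(\Mb_{1,1})\to H_2(\Mb_{1,2})$. These spaces have dimensions $1$ and $2$, so the cokernel is non-zero. In the other cases it suffices, by Lemma \ref{LEM:cycle}, to evaluate suitable forms $f_\kappa$.

For $(0,4)$, we have $\phi(1,E_{12},E_{23},E_{31})\ne0$. For $(g,3)$ with $g\ge1$, let $\Lambda=(1\otimes[\ ,\ ])(\delta\otimes1)$ act on $\fg^{\otimes2}$. The form
\[
f_g(x_1,x_2,x_3)=\phi\big((\delta\otimes1)\Lambda^{g-1}(x_1\otimes x_2)\otimes x_3\big)
\]
uses $\delta$ exactly $g$ times, so it comes from a pants chain ending at $(g,3)$. Suppose that the $x_i$ are traceless, $\delta x_1=x_1\wedge A$ with $A$ diagonal, and $[A,x_2]=\rho x_2$. Then $\Lambda(x_1\otimes x_2)=\rho\,x_1\otimes x_2-A\otimes[x_1,x_2]$. The second term is killed by $\delta\otimes1$, so
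\[
f_g(x_1,x_2,x_3)=-2\rho^{g-1}\tr(A)\tr(x_1[x_2,x_3]).
\]
By \eqref{EQN:delta}, $f_g(E_{12},E_{23},E_{31})\ne0$. Since $[E_{31},A_1]=4E_{31}$, we may increase $N$ in both cases by bracketing the last argument with further arguments $A_1$. This proves the first assertion.

The same formula shows that $f_g$ vanishes if $x_1\in\{E_{23},E_{34}\}$, $x_2$ is an off-diagonal matrix unit and $x_3$ is traceless. For $N=3$, take $f=f_g$ and $\mathbf x=(E_{12},E_{23},E_{31})$. For $N=4$, take $f=f_g(x_1,x_2,[x_3,x_4])$ and $\mathbf x=(E_{12},E_{23},E_{34},E_{41})$, and note that $[E_{23},E_{41}]=0$. In both cases $f(\mathbf x)\ne0$, while $f(\sigma\mathbf x)=0$ for $1\ne\sigma\in\Ss_{N-1}$. So the $\Ss_{N-1}$-translates of $z(\mathbf x)$ are linearly independent.
\end{proof}

\subsection{The top degrees}

\begin{proof}[Proof of Claim \ref{CLM:top}]
Put $Y'=Y/T^P$ and $X'=X/T^P$. Let $E\subset Y'$ be the closed set of curves with a connected null subcurve of type other than $(0,3)$, and let $Z\subset X'$ be its image. The map $Y'\to X'$ is a homeomorphism outside $E$, so there is an exact sequence
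\begin{equation}\label{EQN:MV}
\HB_j(E)\to\HB_j(Y')\oplus\HB_j(Z)\to\HB_j(X')\to\HB_{j-1}(E)\to\cdots .
\end{equation}
If $p=0$, then $\HB_{\Delta-i}(Y')=H^i(\Mb_{g,N})$. If $p\ge1$, then $Y'$ has a factor $\R_{\ge0}$, and $\HB_\bullet(Y')=0$.

(1) A null component with $k$ nodes, $b_0$ markings outside $P$ and $p_0$ markings in $P$ imposes real codimension $2k+2b_0+p_0\ge2$. So $K_1$ embeds in the kernel of $\HB_{\Delta-2}(E)\to\HB_{\Delta-2}(Y')$. Codimension $2$ occurs only for unmarked tails, and for the zero section if $N=1$. If $p\ge1$, the union of these loci has a factor $\R_{\ge0}$, so $\HB_{\Delta-2}(E)=0$. If $p=0$, their classes in $H^2(\Mb_{g,N})$ are distinct boundary divisors, together with $-\psi_1$ if $N=1$. For $g\le1$ there is at most one such class, and it is non-zero. For $g\ge2$, the boundary divisors and the $\psi_i$ are linearly independent \cite[Theorem 2.2]{AC}. Hence $K_1=0$.

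Let $L=2$. For $(g,N)=(0,3)$, the set $E$ is empty. For $(1,1)$, the set $E$ is the zero section, $Z$ is a point and $\psi_1\ne0$. In both cases \eqref{EQN:MV} leaves only degree $\Delta$.

Let $L=3$, so that $\Delta-3=3+b$. For $(0,4)$, we have $E=\Mb_{0,4}$ and $Z$ is a point. So $\HB_\bullet(X')$ lies in degree $3$ and, if $p=0$, in degrees $8$ and $10$. For $(1,2)$, we have $Z=\C^2/T^P$ and $E=\Mb_{1,2}\cup(\Mb_{1,1}\times Z)$. If $p=1$, then $\HB_j(X')=H_{j-1}(\Mb_{1,2},\Mb_{1,1})$, which vanishes for $j=4$. If $p=0$, then $\HB_4(E)$ is spanned by $[\mathrm{pt}\times Z]$ and $[\Mb_{1,2}]$. The first class is non-zero in $Z$. The second is zero in $Z$ and equals $\psi_1\psi_2\ne0$ in $Y$. So $\HB_5(X')=0$.

(2), (3) For (2), let $E_0$ be the zero section. For (3), let $E_0$ be the closure of the locus where a sphere carrying the two markings outside $P$ is attached to a null curve carrying $P$. Then $E_0\subset E$ is an $\Ss_p$-stable complex variety, of real codimension $2b+p$, respectively $2+p$, in $Y'$. It coincides with $E$ near its general point, so its fundamental class is non-zero in $\HB_\bullet(E)$. This class vanishes in $Y'$. It also vanishes in $Z$, because $E_0\to Z$ has fibers of positive dimension. By \eqref{EQN:MV}, it lifts to an invariant class of $X'$ of one degree higher.
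\end{proof}

\section{The minimal model of \texorpdfstring{$\PV$}{PV(d)}}\label{SEC:minimal}

\subsection{Bidegrees of the generators}

\begin{proof}[Proof of Theorem \ref{THM:table}]
Put $i=w-v$. Discs realize $i=0$ for every $v\geq 1$. Suppose that $\Tor_v(\PV)_w\ne0$ with $i>0$. By Theorem \ref{THM:main}, a contributing surface has $L\ge3$ and $2\le i\le3L-2$. By \eqref{EQN:reduction} and Claim \ref{CLM:vanishing}, $v\ge L+1$. Hence $v\ge4$ and $i\le3v-5$. Moreover $w\ge3L-1$. For $i=2$ this gives $v\ge6$. For $i=3$, Claim \ref{CLM:top}(1) forces $L\ge4$, so $v\ge8$.

Conversely, adding an input next to an existing leg raises $v$ and $w$ by $1$. So it suffices to realize each $i$ with the least allowed $v$. We use surfaces with one output and exactly $b$ legs. By Claim \ref{CLM:top}(2), the types $(g,b,p)=(1,1,1)$ and $(1,1,2)$ realize $(v,w)=(6,8)$ and $(8,11)$. For $i\ge4$, put
\[
L=\max\big(3,\lceil(i+2)/3\rceil\big),\qquad b=i+3-2L .
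\]
Then $1\le b\le L+1$, and \eqref{EQN:everyb} realizes $i$ with $v=L+1$, which is the least allowed value.
\end{proof}

\subsection{Large arity}

\begin{proof}[Proof of Proposition \ref{PROP:large}]
Only surfaces with $b=L+1$, and hence $g=p=0$, contribute to degree $2-3L$. There are ${m+n\brack L+1}$ of them. So we must compute $H_c^L(X)$ for $g=0$ and $N=L+1$.

We first show that this group has weight $2$. By \eqref{EQN:planar}, so does $H_c^L(\Pi)$. By \eqref{EQN:bound}, the only other types that contribute to degree $L$ consist of planes and one sphere with two markings. For these, $X_\tau=\C^\times\times F/\C^e$. The one-point compactification of $F(U;h,\varnothing)$, filtered by the number of points, is a homotopy functor of that of $U$. We may therefore replace the component $\C^\times$ of $U$ by $\R\sqcup\C$. The proof of Lemma \ref{LEM:planar} then applies with one extra real line, and places the weight $2q$ part of $H_c^\bullet(F/\C^e)$ in degree $2h-e+q$. So $H_c^L(X_\tau)$ has weight $0$. Since $W_0H_c^L(X)=0$, the group $H_c^L(X)$ has weight $2$.

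By Lemma \ref{LEM:weighttwo}, it is dual to $H_{N-4}(\overline\fB_\bullet(0,N))$. This complex is zero above degree $N-4$, and exact below it by Claim \ref{CLM:vanishing}. It remains to find its Euler characteristic $\chi_N$. In genus $0$, the chains are chains of partitions of the $N$ markings, and $\dim H(0,k)=2^{k-1}-\binom k2-1$. The M\"obius function of the partition lattice gives
\[
\sum_N\chi_N\frac{x^N}{N!}=\sum_{k\ge1}\Big(2^{k-1}-\binom k2-1\Big)\frac{\log^k(1+x)}{k!}=\frac{x^2-(1+x)\log^2(1+x)}2 .
\]
Hence $\chi_N=(-1)^N(N-2)!\,(\frac12+\dots+\frac1{N-2})$, which proves the formula.

Now let $d$ be even and $L\ge4$. Every $b\le L+1$ occurs in our arity. The fundamental class of $X_{0,L+1,0}$ gives $i=0$. Claim \ref{CLM:top}(2) with $b=1$ and Claim \ref{CLM:top}(3) give the two parities of $2\le i\le L+1$, as $g$ varies. Claim \ref{CLM:top}(2) with $g=0$ gives $L+1\le i\le2L$. Finally, \eqref{EQN:everyb} gives $2L-2\le i\le3L-2$.
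\end{proof}

The classes of Claim \ref{CLM:top} are $\Ss_p$-invariant, so for $p\ge2$ they do not survive when $d$ is odd. The proof of Theorem \ref{THM:table} uses such a class only for $w=v+3$. The rest of that theorem therefore holds for all $d$.

\begin{question}
For odd $d$, which of the groups $\Tor_v(\PV)_{v+3}$ with $v\ge8$ are non-zero?
\end{question}

\end{document}
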